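\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
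\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title{Locally semi-simple modules over quivers with relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the algebras $KQ/I$ over which every module with a semi-simple endomorphism ring is locally semi-simple. They are exactly those for which $\Hom(M,N)=0$ forces $\Ext^1(M,N)=0$ whenever $M$ and $N$ have the same dimension vector. For acyclic quivers without relations, this recovers a theorem of Chindris and Kline. We also show that finite-dimensional algebras with this property are Schur-tame. This rests on a second result: if an algebra is not strictly wild, its moduli spaces of stable modules consist of points and rational curves.
\end{abstract}

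\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic zero. An algebra is a quotient $A=KQ/I$, where $Q$ is a finite quiver and $I$ is any two-sided ideal. Oriented cycles are allowed, and $A$ is finite-dimensional only when we say so. Modules are finite-dimensional left modules, and $[M]$ is the dimension vector of $M$.

A module of dimension vector $\beta$ is \emph{locally semi-simple} if its $\SL(\beta)$-orbit is closed. Kac \cite{Kac} asked for a description of these modules in terms of representation theory. Their endomorphism rings are always semi-simple, and we say that $A$ has the \emph{Kac property} if, conversely, every $A$-module with a semi-simple endomorphism ring is locally semi-simple. Chindris and Kline \cite{CK} proved that the path algebra of a connected acyclic quiver has this property if and only if the quiver is Dynkin or Euclidean. The property also holds for $\tau$-tilting finite algebras, as follows from \cite{A1} together with \cite{BST,Y}.

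In the presence of relations, tameness is neither necessary nor sufficient. Every finite-dimensional local algebra has the Kac property, while a gentle algebra with three vertices does not (Example \ref{ex-gentle}). Our first result gives the exact condition for all algebras.

\begin{theorem}\label{main-thm}
For any algebra $A=KQ/I$, the following are equivalent:
\begin{enumerate}
\item every $A$-module with a semi-simple endomorphism ring is locally semi-simple;
\item if $[M]=[N]$ and $\Hom_A(M,N)=0$, then $\Ext^1_A(M,N)=0$;
\item if $[M]=[N]$ and $\Hom_A(M,N)=0$, then $\Hom_A(N,M)=0$.
\end{enumerate}
\end{theorem}

For a path algebra, $\dim\Hom(M,N)-\dim\Ext^1(M,N)$ is the value of the Tits form at $[M]=[N]$. So (2) is immediate for tame quivers. This gives the theorem of \cite{CK} without any analysis of tubes, and extends it to quivers with oriented cycles (Corollary \ref{cor-quiver}).

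Our second result shows that the Kac property still forces a form of tameness. An algebra is \emph{Schur-tame} if, in each dimension, almost all of its Schur modules lie in finitely many rational one-parameter families (Definition \ref{def-tame}).

\begin{theorem}\label{tame-thm}
Let $A$ be a finite-dimensional algebra.
\begin{enumerate}
\item If $A$ is not strictly wild, then every irreducible component of every moduli space of stable $A$-modules is a point or a rational curve.
\item If, in each dimension, all but finitely many Schur $A$-modules are locally semi-simple, then $A$ is Schur-tame. In particular, the Kac property implies Schur-tameness.
\end{enumerate}
\end{theorem}

Carroll and Chindris \cite{CC} obtained the conclusion of (1) for Schur-tame algebras, and Mousavand and Paquette \cite{MP} recently characterized the algebras whose moduli spaces are all finite. The hypothesis of (2) holds for every tame algebra, by \cite[Theorem D]{CB} and \cite[Lemma 2.5]{CKW}. The argument of \cite{CK} for wild quivers shows only that an algebra with the Kac property is not strictly wild, and this is weaker than Schur-tameness. Indeed, Example \ref{ex-twisted} gives an algebra that is neither Schur-tame nor strictly wild. It also shows that the converses of (1) and (2) are false.

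Section \ref{background-sec} collects the facts on stability and on orthogonal Schur sequences that we need. In Section \ref{pairs-sec} we study pairs of modules with equal dimension vectors, and in Section \ref{curves-sec} families of stable modules over a projective curve. The two theorems are proved in Section \ref{proof-sec}, and Section \ref{examples-sec} contains the examples.

\section{Background}\label{background-sec}
We omit the subscript $A$ from $\Hom$ and $\Ext$.

\subsection{Locally semi-simple modules}
A \emph{weight} is a vector $\theta\in\ZZ^{Q_0}$, and we write $\theta(M)=\sum_i\theta(i)\dim M(i)$. A module $M$ is \emph{$\theta$-semi-stable} if $\theta(M)=0$ and $\theta(U)\le 0$ for all submodules $U$. It is \emph{$\theta$-stable} if moreover $M\ne0$ and $\theta(U)<0$ for $0\neq U\subsetneq M$.

\begin{theorem}[\cite{K,Sh}; see also {\cite[Section 2.2]{CK}}]\label{Shm-thm}
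A module is locally semi-simple if and only if its indecomposable summands are all $\theta$-stable for one weight $\theta$.
\end{theorem}

The references treat representations of $Q$. Relations make no difference, since the $A$-modules form a closed subset of $\rep(Q,\beta)$ and have the same submodules over $A$ as over $KQ$. We use local semi-simplicity only in the form given by Theorem \ref{Shm-thm}.

A module $S$ is \emph{Schur} if $\End(S)=K$. Two modules are \emph{orthogonal} if there is no nonzero map between them in either direction. An \emph{orthogonal Schur sequence}, or finite semibrick, is a finite set $\cS$ of pairwise orthogonal Schur modules. We write $\langle\cS\rangle$ for the $\QQ$-span of their dimension vectors.

The ring $\End(V)$ is semi-simple exactly when the distinct indecomposable summands of $V$ form such a set \cite[Section 2.2]{CK}. So the Kac property says that every orthogonal Schur sequence has a common stability weight. This condition is preserved by the duality between $A$ and $A^{\mathrm{op}}$.

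\begin{lemma}\label{gordan}
An orthogonal Schur sequence $\cS$ has no common stability weight if and only if there are $k\ge1$ and submodules $0\ne U_j\subsetneq S_j$, with $S_1,\dots,S_k\in\cS$ not necessarily distinct, such that $[U_1]+\dots+[U_k]\in\langle\cS\rangle$.
\end{lemma}

\begin{proof}
The nonzero proper submodules of members of $\cS$ give finitely many vectors in $\QQ^{Q_0}/\langle\cS\rangle$. Up to scaling, a common stability weight is a linear form that is negative on all of them. By Gordan's alternative, such a form exists if and only if no nontrivial nonnegative combination of these vectors is zero.
\end{proof}

\subsection{Orthogonal Schur sequences and wildness}
Let $\Filt\cS$ be the category of modules having a filtration with factors in $\cS$. By Ringel \cite{R}, it is closed under kernels, cokernels and extensions, and its simple objects are the members of $\cS$. We write $[Y:S]$ for the multiplicity of $S\in\cS$ in $Y\in\Filt\cS$.

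The algebra $A$ is \emph{strictly wild} if there is a $K$-linear, exact, fully faithful functor $\rep(K_3)\to\module A$, where $K_m$ is the Kronecker quiver with $m$ arrows. It is well known that the path algebra of a connected quiver that is neither Dynkin nor Euclidean is strictly wild. The next lemma is a standard use of the method of \cite{R}.

\begin{lemma}\label{star}
If $\{B,U_1,\dots,U_5\}$ is an orthogonal Schur sequence with six members and $\Ext^1(U_i,B)\ne0$ for all $i$, then $A$ is strictly wild.
\end{lemma}

\begin{proof}
Fix $0\ne\xi_i\in\Ext^1(U_i,B)$. To a representation $(f_i\colon W_i\to W_0)_i$ of the five-subspace quiver, assign the extension of $\bigoplus_i U_i\otimes W_i$ by $B\otimes W_0$ with class $\sum_i\xi_i\otimes f_i$. By orthogonality, maps between two such extensions correspond bijectively to tuples $(g_0,\dots,g_5)$ of linear maps with $g_0f_i=f_i'g_i$. We obtain an exact, fully faithful functor, and the five-subspace quiver is wild.
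\end{proof}

\begin{definition}[\cite{BD,CC}]\label{def-tame}
A finite-dimensional algebra $A$ is \emph{Schur-tame} if for each $\beta$ there are finitely many rings $R_i=K[t]_{f_i}$ and $A$-$R_i$-bimodules $T_i$, free of finite rank over $R_i$, such that:
\begin{enumerate}
\item each functor $T_i\otimes_{R_i}-$ preserves Schur modules and reflects isomorphism classes;
\item all but finitely many Schur modules of dimension vector $\beta$ have the form $T_i\otimes_{R_i}R_i/(t-\lambda)$.
\end{enumerate}
\end{definition}

\section{Balanced pairs}\label{pairs-sec}
We call $(M,N)$ a \emph{balanced pair} if $[M]=[N]$ and $\Hom(M,N)=0$. Its \emph{size} is $\dim_KM$. We consider the following hypothesis:
\[
(H_m)\qquad \text{if $(M,N)$ is a balanced pair of size $m$, then so is $(N,M)$.}
\]
Condition (3) of Theorem \ref{main-thm} says that $(H_m)$ holds for all $m$. This section prepares its proof by induction on $m$.

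\subsection{Filtrations}
We first show that, under $(H_m)$, a balanced pair comes from a linear relation within an orthogonal Schur sequence.

\begin{lemma}\label{refine}
Assume $(H_m)$, and let $(M,N)$ be a balanced pair of size $m$. There is an orthogonal Schur sequence $\cM\sqcup\cN$ such that $M\in\Filt\cM$ and $N\in\Filt\cN$, every member occurs as a factor, and for each $S\in\cM$:
\begin{enumerate}
\item[(a)] $\Hom(J,N)\ne0$ for every nonzero proper submodule $J$ of $S$;
\item[(b)] $\Hom(N,J)\ne0$ for every nonzero proper quotient $J$ of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a longest filtration of $M$ whose factors $S$ are nonzero and satisfy $\Hom(S,N)=0$. Let $\cM$ be the set of isomorphism classes of its factors, and let $\overline M$ be the direct sum of all its factors. Property (a) holds because otherwise we could refine $S$ into $J$ and $S/J$. The pair $(\overline M,N)$ is balanced, so $\Hom(N,\overline M)=0$.

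Suppose that $J=S/J'$ violates (b). Replacing a summand $S$ of $\overline M$ by $J'\oplus J$ gives a module $M'$ such that $(N,M')$ is balanced. Then $(H_m)$ gives $\Hom(J',N)=0$, contrary to (a).

The image of a nonzero map between members of $\cM$ is orthogonal to $N$. By (a) and (b), the map is bijective. Thus $\cM$ is an orthogonal Schur sequence.

Now apply the same construction to the balanced pair $(N,\overline M)$. It gives a filtration of $N$ whose factors form an orthogonal Schur sequence $\cN$ and are orthogonal to $\overline M$.
\end{proof}

In this situation, the equality $[M]=[N]$ reads
\begin{equation}\label{relation}
\sum_{S\in\cM\sqcup\cN}c(S)[S]=0,\qquad
c(S)=\begin{cases}[M:S]>0&\text{for }S\in\cM,\\ -[N:S]<0&\text{for }S\in\cN.\end{cases}
\end{equation}

\subsection{Linear relations}
The Kac property strongly restricts such relations.

\begin{lemma}\label{links}
Assume that $A$ has the Kac property. Let $\cS$ be an orthogonal Schur sequence with a relation $\sum_{S\in\cS}c(S)[S]=0$, and let $P\ne X$ be members of $\cS$ with $\Ext^1(P,X)\ne0$.
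\begin{enumerate}
\item We have $c(P)=c(X)$.
\item If $c(X)\ne0$, then $[Y:X]\le[Y:P]$ for every $Y\in\Filt\cS$ with $\Hom(Y,X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\to X\to E\to P\to0$ be non-split. Then $\cS'=\{E\}\cup(\cS\setminus\{P,X\})$ is an orthogonal Schur sequence, and $\langle\cS'\rangle$ contains both $[P]+[X]$ and $c(P)[P]+c(X)[X]$. If $c(P)\ne c(X)$, it contains $[X]$. As $X\subsetneq E$, this contradicts Lemma \ref{gordan}.

(2) We first show that
\begin{equation}\label{unique}
\Ext^1(P',X)=0\quad\text{for all }P'\in\cS\setminus\{P,X\}.
\end{equation}
Otherwise let $E'$ be a non-split extension of $P'$ by $X$. Then $\{E,E'\}\cup(\cS\setminus\{P,P',X\})$ is an orthogonal Schur sequence. By (1), its span contains $[P]+[P']+[X]$. It therefore contains $[X]=[E]+[E']-([P]+[P']+[X])$, which again contradicts Lemma \ref{gordan}.

Let $Y$ be a counterexample to (2) of minimal length. Then $Y$ has no nonzero proper subobject $Y_1$ in $\Filt\cS$ with $\Hom(Y_1,X)=0$, since one of $Y_1$ and $Y/Y_1$ would be a shorter counterexample. Applying this to images of endomorphisms, we see that $Y$ is Schur.

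Let $Y_1$ be a minimal subobject with $Y/Y_1\in\Filt\{P,X\}$. Then $\Hom(Y_1,P\oplus X)=0$, so $Y_1=0$ or $Y_1=Y$. In the second case $Y$ has a simple quotient $P'\ne P,X$. The kernel is nonzero because $[Y:X]>0$, and it has no nonzero map to $X$ by \eqref{unique}. This is impossible, so $Y\in\Filt\{P,X\}$.

Now $\{Y\}\cup(\cS\setminus\{P,X\})$ is an orthogonal Schur sequence. Its span contains $[P]+[X]$ and $[Y]$. Since $[Y:X]>[Y:P]$, it contains $[P]$ and $[X]$. But $[Y:X]>0$ and $Y\not\cong X$, so $P$ or $X$ is a proper submodule of $Y$. This contradicts Lemma \ref{gordan}.
\end{proof}

\subsection{Vanishing of extensions}
The next proposition supplies the inductive step.

\begin{prop}\label{vanishing}
Assume that $A$ has the Kac property and that $(H_m)$ holds. Let $(M,N)$ be a balanced pair of size $m$.
\begin{enumerate}
\item We have $\Ext^1(M,N)=0$.
\item If $\Hom(M,X)=0=\Hom(X,N)$, then $\Ext^1(M,X)=0=\Ext^1(X,N)$.
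\end{enumerate}
\end{prop}

\begin{proof}
(1) In the relation \eqref{relation}, the coefficients on $\cM$ and on $\cN$ have opposite signs. By Lemma \ref{links}(1), $\Ext^1(S,S')=0$ for all $S\in\cM$ and $S'\in\cN$.

(2) Let $\cX$ be the class of modules $X$ with $\Hom(M,X)=0=\Hom(X,N)$, and let $X\in\cX$ be a counterexample of minimal dimension.

Consider an exact sequence $0\to X_1\to X\to X_2\to0$ with $X_1,X_2\ne0$. If $X_1\in\cX$, then $\Ext^1(M,X_1)=0$, and so $X_2\in\cX$. Dually, $X_2\in\cX$ implies $X_1\in\cX$. In either case both $X_1$ and $X_2$ satisfy the conclusion of (2), and hence so does $X$. Therefore
\begin{equation}\label{simple}
\text{no nonzero proper submodule or quotient of $X$ lies in $\cX$.}
\end{equation}
In particular, $X$ is Schur. Passing to $A^{\mathrm{op}}$ if necessary, we may assume that $\Ext^1(M,X)\ne0$.

Take $\cM$ and $\cN$ as in Lemma \ref{refine}, and let $\overline M$ and $\overline N$ be the direct sums of the filtration factors of $M$ and $N$. We compare $X$ with the members of $\cM\sqcup\cN$.

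\smallskip
\emph{Step 1: $\Hom(S,X)=0$ for $S\in\cN$, and hence $\Hom(N,X)=0$.}
Suppose that $f\colon S\to X$ is nonzero, with image $J$. Replace a summand $S$ of $\overline N$ by $\ker f\oplus J$, and call the result $N'$. The pair $(M,N')$ is balanced, so $\Ext^1(M,J)=0$ by (1). Thus $J\ne X$ and $\Hom(M,X/J)=0$. Then $X/J\in\cX$, contrary to \eqref{simple}.

\smallskip
\emph{Step 2: a nonzero map between $X$ and $S\in\cM$, in either direction, is bijective.}
The image of a nonzero map $S\to X$ lies in $\cX$, so the map is onto by \eqref{simple}. It is injective by Step 1 and Lemma \ref{refine}(b).

A nonzero map $g\colon X\to S$ is onto by Lemma \ref{refine}(a). Applying (1) to $(\overline M,N)$ gives $\Ext^1(S,N)=0$, and so $\Hom(\ker g,N)=0$. Hence $\ker g\in\cX$, and $\ker g=0$ by \eqref{simple}.

\smallskip
\emph{Step 3: $X$ belongs to $\cM$.}
Suppose not. By Step 2, $X$ is orthogonal to $\cM$.

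Let $X\to S$ be a nonzero map with $S\in\cN$. Its image lies in $\cX$, so it is injective. Replace a summand $S$ of $\overline N$ by $X\oplus S/X$, and call the result $N'$. Then $(N',M)$ is balanced, and by $(H_m)$ so is $(M,N')$. Now (1) gives $\Ext^1(M,X)=0$, a contradiction. So no such map exists.

Together with Step 1, this shows that $\cM\sqcup\cN\sqcup\{X\}$ is an orthogonal Schur sequence. It satisfies \eqref{relation} with $c(X)=0$. However, $\Ext^1(P,X)\ne0$ for some $P\in\cM$, and $c(P)>0$. This contradicts Lemma \ref{links}(1).

\smallskip
\emph{Step 4: the final contradiction.}
There is $P\in\cM\setminus\{X\}$ with $\Ext^1(P,X)\ne0$. Otherwise, the projection onto the topmost factor $X$ in the filtration of $M$ would extend to a nonzero map $M\to X$. By Lemma \ref{links}(1), $[M:P]=[M:X]$.

Let $0\to X\to Y\to M\to0$ be non-split. Since $X$ is Schur and $\Hom(M,X)=0$, we have $\Hom(Y,X)=0$. But $[Y:X]=[Y:P]+1$, contrary to Lemma \ref{links}(2).
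\end{proof}

\section{Curves of stable modules}\label{curves-sec}
In this section $A$ is finite-dimensional. Fix $\beta$ and $\theta$, and let $\mathsf M$ be King's moduli variety of $\theta$-stable $A$-modules of dimension vector $\beta$ \cite{K}. Let $\Gamma\subseteq\mathsf M$ be an irreducible closed curve, and let $C$ be its smooth projective model. We will show that $C\cong\mathbb P^1$ unless $A$ is strictly wild.

\subsection{A complete family}
The following lemma is semi-stable reduction, proved by Langton's method of elementary modifications \cite{L}.

\begin{lemma}\label{family}
There are a vector bundle $\cE$ on $C$ with an $\cO_C$-linear action of $A$, and a common dense open subset $C^\circ$ of $C$ and $\Gamma$, such that the fibres $X_x=\cE/\fm_x\cE$ satisfy:
\begin{enumerate}
\item every $X_x$ is $\theta$-semi-stable of dimension vector $\beta$;
\item for $x\in C^\circ$, the module $X_x$ is $\theta$-stable, represents the point $x\in\mathsf M$, and is isomorphic to no other fibre;
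\item for $x\in C^\circ$, the self-extension $\cE/\fm_x^2\cE$ of $X_x$ does not split.
\end{enumerate}
\end{lemma}

\begin{proof}
By Luna's slice theorem \cite{Lu}, the stable locus of $\rep(Q,\beta)$ is a principal bundle over its quotient, with group $\GL(\beta)/K^*$. By Hilbert's Theorem 90 and Tsen's theorem, this bundle has a section over a smooth dense open subset $C^\circ$ of $\Gamma$. The section defines a family of $A$-modules over $C^\circ$. Its derivative is nowhere tangent to the orbits, which is statement (3).

Extend the underlying bundle to $C$, and take the $A$-submodule that the extension generates inside the generic fibre. It is coherent because $\dim A<\infty$. Thus the family extends to $C$.

For any extension $\cE$, put $\deg_\theta\cE=\sum_i\theta(i)\deg(e_i\cE)$, where the $e_i$ are the vertex idempotents. By King's criterion \cite{K}, there are $n\ge1$ and a polynomial $f$ on $\rep(Q,\beta)$ that is nonzero at a given stable fibre and satisfies $f(gV)=\prod_i\det(g_i)^{-n\theta(i)}f(V)$. It defines a nonzero section of $\bigotimes_i\det(e_i\cE)^{-n\theta(i)}$, so $\deg_\theta\cE\le0$.

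Choose $\cE$ with $\deg_\theta\cE$ maximal. If some $X_x$ had a submodule $U$ with $\theta(U)>0$, then the kernel of $\cE\to X_x/U$ would be an extension of degree $\deg_\theta\cE+\theta(U)$. This proves (1). Removing finitely many points from $C^\circ$ gives (2).
\end{proof}

A nonzero map from a semi-stable module to a stable one is onto. Hence, for $x\in C^\circ$ and $y\in C$,
\begin{equation}\label{orth}
\Hom(X_y,X_x)=0\ \text{ if }y\ne x,\qquad \Hom(X_y,U)=0\ \text{ if }U\subsetneq X_x.
\end{equation}

\subsection{Modules of sections}
For a vector bundle $\cV$ on $C$, consider the $A$-modules
\[
\Phi(\cV)=H^0(C,\cE\otimes\cV),\qquad \Psi(\cV)=H^1(C,\cE\otimes\cV).
\]
Functors of this kind are familiar from \cite{AK}. If $\cV$ has rank $r$ and $D$ is a reduced effective divisor with $\Psi(\cV(D))=0$, there is an exact sequence
\begin{equation}\label{four}
0\to\Phi(\cV)\to\Phi(\cV(D))\to\bigoplus_{s\in D}X_s^{\,r}\to\Psi(\cV)\to0.
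\end{equation}

\begin{lemma}\label{sections}
Let $\cV$ be a vector bundle on $C$.
\begin{enumerate}
\item For every infinite set $\Sigma\subseteq C$, the module $\Phi(\cV)$ embeds in, and $\Psi(\cV)$ is a quotient of, a finite direct sum of fibres $X_s$ with $s\in\Sigma$.
\item If $\Hom(X_y,Y)=0$ for all $y\in C$, then $\Hom(\Phi(\cV(D)),Y)=0$ for $\deg D\gg0$.
\item If $x\in C^\circ$ and $\deg D\gg0$, then evaluation at $x$ induces an isomorphism from the dual of the fibre $\cV(D)_x$ onto $\Hom(\Phi(\cV(D)),X_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero section has only finitely many zeros, and $\Psi(\cV(D))=0$ for $\deg D\gg0$. Together with \eqref{four}, this gives (1).

For a module $Y$, let $\cT$ be the coherent sheaf $Y^*\otimes_A\cE$. A finite presentation of $Y^*$ gives an exact sequence $\cE^p\to\cE^q\to\cT\to0$. For $\deg D\gg0$, it stays exact after tensoring with $\cV(D)$ and taking global sections. Thus
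\[
\Hom(\Phi(\cV(D)),Y)^*\cong Y^*\otimes_A\Phi(\cV(D))\cong H^0(C,\cT\otimes\cV(D)).
\]
We also have $(\cT/\fm_y^k\cT)^*\cong\Hom(\cE/\fm_y^k\cE,Y)$ for all $y$ and $k$. In case (2), it follows that $\cT=0$.

For $Y=X_x$, the sheaf $\cT$ is supported at $x$, by \eqref{orth}. By Lemma \ref{family}(3), both $\cT/\fm_x\cT$ and $\cT/\fm_x^2\cT$ are one-dimensional, so $\cT$ has length one. The two spaces in (3) therefore have equal dimension. The map between them is injective once $\cE\otimes\cV(D)$ is globally generated.
\end{proof}

\begin{prop}\label{rigid}
If $A$ is not strictly wild, then $H^1(C,\cE\otimes\cE^*)=0$. In particular, $C\cong\mathbb P^1$.
\end{prop}

\begin{proof}
The last assertion follows from the first, since $\cO_C$ is a direct summand of $\cE\otimes\cE^*$. Put $\cV=\cE^*$, regarded as a plain vector bundle, and suppose that $T=\Psi(\cV)$ is nonzero. We construct six modules as in Lemma \ref{star}.

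\smallskip
\emph{Step 1: $\Ext^1(T,X_x)=0$ for all $x\in C^\circ$.}
By Lemma \ref{star}, $\Ext^1(X_s,X_x)=0$ for all but finitely many $s\in C^\circ$. Choose a reduced divisor $D$ of large degree consisting of such points $s\ne x$. Then both $\Hom(-,X_x)$ and $\Ext^1(-,X_x)$ vanish on the third term of \eqref{four}. It follows that $\Ext^1(T,X_x)$ is isomorphic to the space of maps $\Phi(\cV(D))\to X_x$ that vanish on $\Phi(\cV)$.

By Lemma \ref{sections}(3), every map $\Phi(\cV(D))\to X_x$ is evaluation at $x$ followed by some $\lambda\in\cV_x^*=X_x$. It sends $\mathrm{id}_\cE\in\Phi(\cV)$ to $\lambda$. So only the zero map vanishes on $\Phi(\cV)$.

\smallskip
\emph{Step 2: given a finite set $F\subset C^\circ$ and an infinite set $\Sigma\subseteq C^\circ\setminus F$, there are $s\in\Sigma$ and a Schur module $U\subsetneq X_s$ with $\Hom(U,X_x)=0$ for all $x\in F$.}
By Lemma \ref{sections}(1), $T$ is an irredundant sum of images of maps $X_s\to T$ with $s\in\Sigma$. Let $T'$ be the sum of all these images but one. Then $T/T'\cong X_s/U$ for some $s\in\Sigma$ and $U\subsetneq X_s$. We have $U\ne0$, because $\Hom(T,X_s)=0$ by Lemma \ref{sections}(1) applied to $C^\circ\setminus\{s\}$.

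For $x\in F$ we have $\Hom(T',X_x)=0$, so Step 1 gives $\Ext^1(X_s/U,X_x)=0$. As $\Hom(X_s,X_x)=0$, we get $\Hom(U,X_x)=0$. Now replace $U$ by a minimal nonzero submodule with no nonzero map to any $X_x$, $x\in F$. It is Schur, since the image of an endomorphism inherits this property.

\smallskip
\emph{Step 3: the modules $U_1,\dots,U_5$.}
Fix $s_0\in C^\circ$. We choose $U_j\subsetneq X_{s_j}$ successively by Step 2, taking
\[
F=\{s_0,\dots,s_{j-1}\},\qquad \Sigma=\{s\in C^\circ\setminus F\mid\Hom(U_i,X_s)=0\text{ for }1\le i<j\}.
\]
Since $\Hom(U_i,X_{s_0})=0$, upper semi-continuity gives $\Hom(U_i,X_s)=0$ for all but finitely many $s$. So $\Sigma$ is infinite. By construction $\Hom(U_i,X_{s_j})=0$ for $i\ne j$, and hence the $U_i$ are pairwise orthogonal. Moreover, Lemma \ref{sections}(1) shows that
\begin{equation}\label{nomaps}
\Hom(U_i,\Phi(\cL))=0\quad\text{for every line bundle }\cL.
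\end{equation}

\smallskip
\emph{Step 4: the module $B$.}
Let $B=\Phi(\cL)$, where $\cL$ is a line bundle of large degree. By \eqref{orth}, \eqref{nomaps} and Lemma \ref{sections}(2), $B$ is orthogonal to each $U_i$.

By Lemma \ref{sections}(3) and semi-continuity, $\Hom(B,X_y)$ is spanned by the surjective evaluation map $\mathrm{ev}_y$ for all but finitely many $y$. For such $y$ and any $\varphi\in\End(B)$, we have $\mathrm{ev}_y\circ\varphi=c_y\,\mathrm{ev}_y$, where $c_y$ is an eigenvalue of $\varphi$. Some value $c$ occurs for infinitely many $y$, and then $\varphi=c\cdot\mathrm{id}$. So $B$ is Schur.

Finally, $\Psi(\cL)=0$, so there is an exact sequence $0\to B\to\Phi(\cL(s_i))\to X_{s_i}\to0$. By \eqref{nomaps}, the nonzero space $\Hom(U_i,X_{s_i})$ embeds in $\Ext^1(U_i,B)$. Lemma \ref{star} now shows that $A$ is strictly wild, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main-thm} and \ref{tame-thm}}\label{proof-sec}

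\begin{proof}[Proof of Theorem \ref{main-thm}]
Assume (1). We prove $(H_m)$ by induction on $m$. Suppose that $(M,N)$ is balanced of size $m$ and that $f\colon N\to M$ is nonzero. Put $X=\im f$, $N'=\ker f$ and $M'=M/X$. Then $(M',N')$ is balanced of smaller size, so Proposition \ref{vanishing} applies to it. In particular, $\Ext^1(M',N')=0$.

We also have $\Hom(M,N')=0=\Hom(M',N)$. Hence the exact sequences
\[
0\to X\to M\to M'\to0,\qquad 0\to N'\to N\to X\to0
\]
give $\Hom(X,N')=0=\Hom(M',X)$. By Proposition \ref{vanishing}(2), both sequences split. Then $X\ne0$ is a direct summand of both $M$ and $N$, contrary to $\Hom(M,N)=0$. This proves (3), and (2) follows from Proposition \ref{vanishing}(1).

Now assume that (1) fails. Choose $\cS$ and $U_j\subsetneq S_j$ as in Lemma \ref{gordan}, and put $U=\bigoplus_jU_j$ and $T=\bigoplus_jS_j/U_j$. Every nonzero map between members of $\cS$ is bijective, so
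\[
\Hom(T,U)=\Hom(S,U)=\Hom(T,S)=0\quad\text{for all }S\in\cS.
\]
After repeating the list of the $U_j$, we may write $[U]=\sum_Su(S)[S]$ with $u(S)\in\ZZ$. Then $[T]=\sum_St(S)[S]$, where $t(S)$ is defined by $t(S)+u(S)=\#\{j\mid S_j=S\}$. For a function $c\colon\cS\to\ZZ$, let $V(c)=\bigoplus_SS^{\max(c(S),0)}$.

The pair $\bigl(T\oplus V(u-t),\ U\oplus V(t-u)\bigr)$ is balanced. We have $\Ext^1(T,U)\ne0$, since $S_1$ is indecomposable. Thus (2) fails.

The pairs $\bigl(V(u),\ U\oplus V(-u)\bigr)$ and $\bigl(T\oplus V(-t),\ V(t)\bigr)$ are also balanced. At least one of $u(S_1)$ and $t(S_1)$ is positive. In the first case $\Hom(U,V(u))\ne0$, and in the second $\Hom(V(t),T)\ne0$. Thus (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame-thm}]
(1) By Proposition \ref{rigid}, every irreducible curve in a moduli space $\mathsf M$ of stable modules is rational. Suppose that $\mathsf M$ has a component $Z$ of dimension $n\ge2$. Choose a projective closure $\overline Z$, a finite surjection $\overline Z\to\mathbb P^n$, and a smooth plane cubic in $\mathbb P^n$ that is not contained in the image of $\overline Z\setminus Z$. An irreducible curve in $\overline Z$ that dominates the cubic meets $Z$ and is not rational. This is a contradiction.

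(2) Suppose first that $A$ is strictly wild. The $(1,1)$-dimensional Schur representations of $K_3$ are pairwise orthogonal, and any two of them have a non-split extension. The images of these extensions in $\module A$ form infinitely many Schur modules of one dimension vector $2\alpha$, each with a submodule of dimension vector $\alpha$. As in \cite[Section 4]{CK}, none of them is stable for any weight. This contradicts the hypothesis, so $A$ is not strictly wild.

Fix $\beta$. Whether a module is $\theta$-stable depends only on the set of dimension vectors of its submodules, and there are finitely many possibilities for this set. Hence finitely many weights suffice to make all but finitely many Schur modules of dimension vector $\beta$ stable. By (1), the corresponding moduli spaces consist of finitely many points and rational curves.

For each of these curves, shrink $C^\circ$ in Lemma \ref{family} to $\operatorname{Spec}R$ with $R=K[t]_f$, and let $T=\cE(C^\circ)$. These bimodules satisfy Definition \ref{def-tame}(2). The exact functor $T\otimes_R-$ sends the simple $R$-modules to pairwise orthogonal Schur modules. By Lemma \ref{family}(3), it is injective on $\Ext^1$ between simple modules. By induction on length, it is fully faithful, which gives Definition \ref{def-tame}(1).
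\end{proof}

We close the section with two consequences of Theorem \ref{main-thm} and its proof.

\begin{corollary}\label{cor-quiver}
Let $Q$ be a connected quiver, possibly with loops and oriented cycles. Then $KQ$ has the Kac property if and only if $Q$ is Dynkin or Euclidean, the one-loop quiver being counted as Euclidean.
\end{corollary}

\begin{proof}
If $Q$ is Dynkin or Euclidean, its Tits form $q$ is positive semi-definite. For a balanced pair $(M,N)$, we then have $\dim\Ext^1(M,N)=-q([M])\le0$. Otherwise $KQ$ is strictly wild, and the images of two distinct $(1,1)$-dimensional Schur representations of $K_3$ violate condition (2) of Theorem \ref{main-thm}.
\end{proof}

An algebra has no nonzero balanced pair exactly when all its torsion classes are numerically disjoint in the sense of Asai \cite{A2}.

\begin{corollary}
There is no nonzero balanced pair of $A$-modules if and only if every orthogonal Schur sequence has linearly independent dimension vectors. In this case $A$ has the Kac property.
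\end{corollary}

\begin{proof}
The positive and negative parts of a linear relation form a balanced pair. Conversely, let $m>0$ be the least size of a nonzero balanced pair. Then $(H_m)$ holds, because a nonzero map $f\colon N\to M$ would give the smaller nonzero balanced pair $(M/\im f,\ker f)$. So Lemma \ref{refine} gives the nontrivial relation \eqref{relation}. The last assertion follows from Theorem \ref{main-thm}.
\end{proof}

\section{Examples}\label{examples-sec}

\begin{example}\label{ex-gentle}
Let $Q$ have arrows $a,b\colon1\to2$ and $c\colon3\to1$, and let $A=KQ/(ac)$. This algebra is gentle, hence tame. Let $P$ be the indecomposable projective module at vertex $3$. It has dimension vector $(1,1,1)$, with $a=0$ and $b=c=1$. Let $R$ have dimension vector $(1,1,0)$, with $a=1$ and $b=0$.

Then $\End(P\oplus R)=K\times K$. But $P\oplus R$ is not locally semi-simple, since the radical of $P$ has dimension vector $[R]$. Accordingly, if $S_3$ is the simple module at vertex $3$, the pair $(R\oplus S_3,P)$ is balanced while $\Hom(P,S_3)\ne0$.
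\end{example}

\begin{example}\label{ex-twisted}
For $m\ge1$, let $A_m$ be given by arrows $a,b\colon1\to2$, loops $\varepsilon_1,\dots,\varepsilon_m$ at vertex $1$, loops $\eta_1,\dots,\eta_m$ at vertex $2$, and the relations
\[
\varepsilon_i\varepsilon_j=0,\qquad\eta_i\eta_j=0,\qquad a\varepsilon_i=\eta_ia,\qquad b\varepsilon_i=2\eta_ib.
\]
For a Kronecker representation $X=(a,b)$, write $\sigma X=(a,2b)$. An $A_m$-module is a Kronecker representation $X$ with morphisms $\varphi_i\colon\sigma X\to X$ whose products vanish.

Given $t\in K^*$ and a representation $Y=(Y_0,Y_1)$ of $K_m$, define $X(t,Y)$ as follows. Place $Y_0\oplus Y_1$ at both vertices, set $a=1$, let $b$ act on $Y_k$ by $2^kt$, and let $\varepsilon_i=\eta_i$ be the $i$-th map $Y_0\to Y_1$. The functor $X(t,-)$ is exact and fully faithful.

\emph{Claim: every Schur module $X$ with some $\varphi_i\ne0$ has the form $X(t,Y)$.} Put $J=\sum_i\im\varphi_i$ and $L=\bigcap_i\ker\varphi_i$. A Kronecker morphism $X/J\to L$ induces a non-invertible endomorphism of the module $X$, so it is zero. Let $Z$ be an indecomposable Kronecker summand of a nonzero $\im\varphi_i$. Then $Z\subseteq L$, and $\sigma^{-1}Z$ is a quotient of $X/J$. Hence $\sigma^{-1}Z\not\cong Z$, so $Z$ is regular with $a$ and $b$ invertible.

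Every nonzero preprojective representation has a nonzero map to $Z$, so $X/J$ has no preprojective summand. The same then holds for $J$, which is a quotient of $\sigma(X/J)^m$, and hence for $X$. Dually, $X$ has no preinjective summand. So $X$ is regular.

The maps $\varphi_i$ send the part of $X$ with tube parameter $t\in\mathbb P^1$ to the part with parameter $2t$. As $X$ is indecomposable, all its parameters lie in one orbit $2^{\ZZ}t\subset K^*$. We may thus take $a=1$ and $\varepsilon_i=\eta_i$. The unipotent part of $b$ commutes with the $\varepsilon_i$, so it is an endomorphism of $X$ and equals $1$. Finally, $\varepsilon_i\varepsilon_j=0$ and indecomposability leave only two consecutive eigenspaces of $b$. This proves the claim.

So the Schur $A_m$-modules are the Schur representations of $K_2$ and the modules $X(t,Y)$ with $Y$ Schur and not simple. The latter determine $t$ and $Y$. They are never stable, because their dimension vectors are proportional to $(1,1)$ and they have a proper submodule of dimension vector $(1,1)$. We conclude the following.
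\begin{itemize}
\item $A_1$ is Schur-tame, but it has a one-parameter family of Schur modules none of which is locally semi-simple. So the converse of Theorem \ref{tame-thm}(2) fails.
\item $A_2$ has a two-parameter family of Schur modules, so it is not Schur-tame. It has no family with more than two parameters, whereas strictly wild algebras have families of Schur modules with arbitrarily many parameters \cite[Remark 1]{CC}. So $A_2$ is not strictly wild either.
\item $A_3$ is strictly wild, but its stable modules are those of the Kronecker quiver. So the converse of Theorem \ref{tame-thm}(1) fails.
\end{itemize}
\end{example}

\end{document}
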